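\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

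\begin{document}

\title{Representation theory of the Yokonuma--Hecke algebra\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Yokonuma--Hecke algebra with the group algebra of $G(d,1,n)$ over an algebraically closed field of any characteristic $p$, without assuming that $d$ is invertible. We determine exactly when the two algebras are isomorphic, and we show that in all other cases they are not derived equivalent. When $p$ divides $d$, they always have the same irreducible representations, decomposition matrix and Cartan matrix, but for a non-zero parameter they are isomorphic only if $n<p$. We also settle the isomorphism problem for Yokonuma's original algebra at primes dividing $Q-1$: for ${\rm GL}_n(\F_Q)$ at all such primes, and for any split reductive group over $\F_Q$ at those which are odd and very good.
\end{abstract}

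\maketitle

\section{Introduction}

In \cite{Yo}, Yokonuma gave a presentation of the endomorphism algebra of the permutation module of a finite Chevalley group on the cosets of a maximal unipotent subgroup. In type $A$, this algebra belongs to a family of deformations of the group algebra of $G(d,1,n)=(\Z/d\Z)\wr\Sn_n$, now called Yokonuma--Hecke algebras \cite{Ju1,Ju2}. The group ${\rm GL}_n(\F_Q)$ corresponds to $d=Q-1$.

Chlouveraki and Poulain d'Andecy constructed the irreducible representations of the Yokonuma--Hecke algebra over $\C(q)$ in \cite[Theorem 1]{ChPo}. These are labelled by the $d$-partitions of $n$, and their dimensions show that the algebra is isomorphic to $\C(q)G(d,1,n)$. The same paper proves that a complex specialisation is semisimple if and only if it does not annihilate
$$P_n(q):=\prod_{m=1}^n\bigl(1+q^2+\cdots+q^{2(m-1)}\bigr).$$

The situation is now well understood whenever $d$ is invertible. By an isomorphism theorem of Lusztig \cite{Lu} and of Jacon and Poulain d'Andecy \cite{JaPo}, the algebra is then, in the presence of the $d$-th roots of unity, a direct sum of matrix algebras over tensor products of Iwahori--Hecke algebras. See also \cite{CuWa,EsRy,Ros}. This leaves out the characteristics dividing $d$, which for ${\rm GL}_n(\F_Q)$ are the primes dividing $Q-1$. The algebra still makes sense there, as one of the Frobenius Hecke algebras of Rosso and Savage \cite{RoSa}, provided that one takes $z=(q-q^{-1})/d$ as the parameter. We denote it by $\Y_{d,n}(z)$.

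Two kinds of results are available in these characteristics. Mathas and Stroppel \cite{MaSt} have classified the simple modules and constructed Murphy-type bases for a large family of Frobenius Hecke algebras; see also \cite{LNX}. Kessar, Malle and Semeraro \cite{KMS} have proved that their $p$-adic Yokonuma algebras are isomorphic to group algebras when $p$ does not divide the order of the reflection group; for finite reductive groups, this goes back to Puig \cite{Pu}. To our knowledge, it was not known whether such an isomorphism persists when $p$ divides both $d$ and the order of the Weyl group.

We answer this question, and thereby find the exact range in which the Yokonuma--Hecke algebra has the representation theory of $G(d,1,n)$. Let $k$ be an algebraically closed field of characteristic $p\geq0$, let $z\in k$, and choose $q\in k^\times$ with $q-q^{-1}=dz$. Our main result, Theorem \ref{main}, states that
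$$\Y_{d,n}(z)\cong kG(d,1,n)\quad\Longleftrightarrow\quad z=0\ \text{ or }\ n!\,P_n(q)\neq0\text{ in }k,$$
and that otherwise the two algebras are not even derived equivalent. The new case is the one where $p\mid d$, $p\leq n$ and $z\neq0$. There the two algebras have the same irreducible representations, the same decomposition and Cartan matrices, and centres of the same dimension, so none of these invariants separates them. We use instead that the group algebra is a degeneration of $\Y_{d,n}(z)$. An abstract isomorphism would make this degeneration trivial after a base change, and we exhibit an obstruction.

The paper is arranged as follows. In Section 2, we recall the integral form of the Yokonuma--Hecke algebra. In Section 3, we write down its irreducible representations over $k$. We include this for later use and do not claim it as new. In Section 4, we construct the degeneration and draw its general consequences. Section 5 contains the obstruction, which takes different forms for $p=2$ and for $p$ odd. In Section 6, we prove the main theorem.

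Finally, in Section 7, we treat Yokonuma's algebra of a split reductive group over $\F_Q$, with $p\mid Q-1$, and compare it with the group algebra of the normaliser of a split maximal torus. For $p$ odd and very good, the two are isomorphic if and only if $p$ does not divide the order of the Weyl group. So the hypothesis in the results of \cite{Pu,KMS} is necessary in this setting. For ${\rm GL}_n$ we treat every prime, and we find one exceptional family of isomorphisms, for $p=2$ and $Q\equiv3\pmod 4$.

\medskip\noindent
{\bf Notation.} Throughout, $k$ is an algebraically closed field of characteristic $p\geq 0$ and $d,n\geq1$. Modules are finitely generated left modules. We write ${}^wb$ for the image of $b$ under a group element $w$, and we set $[m]_u:=1+u+\cdots+u^{m-1}$ and $[m]_u!:=[1]_u\cdots[m]_u$.

\section{The integral form of the Yokonuma--Hecke algebra}

We begin with a presentation which involves no division by $d$.

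\subsection{The algebra $\Y_{d,n}(z)$}
Let $R$ be a commutative ring and let $z\in R$. Let $T=\langle t_1,\dots,t_n\rangle\cong(\Z/d\Z)^n$, with $\Sn_n$ permuting the $t_j$, and let $s_i:=(i,i+1)$. In $RT$, set
$$E_{i,j}:=\sum_{a=0}^{d-1}t_i^at_j^{-a},\qquad E_i:=E_{i,i+1}.$$
The $R$-algebra $\Y_{d,n}(z)$ is generated by $RT$ and elements $g_1,\dots,g_{n-1}$, subject to the braid relations of type $A$ and to
\begin{equation}\label{rel}
g_i\,b={}^{s_i}b\,g_i\quad(b\in RT),\qquad\qquad g_i^2=1+zE_ig_i .
\end{equation}
For $R=\C[q,q^{-1}]$ and $z=(q-q^{-1})/d$, this is the algebra studied in \cite{ChPo}. For $z=0$, it is the group algebra of $G(d,1,n)=T\rtimes\Sn_n$.

\subsection{The standard basis}
For $w\in\Sn_n$, let $g_w$ be the product of the $g_i$ along a reduced expression of $w$.

\begin{lem}\label{basis}
The elements $tg_w$, for $t\in T$ and $w\in\Sn_n$, form an $R$-basis of $\Y_{d,n}(z)$. The coefficient of $1$ in this basis is a symmetrising form.
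\end{lem}

\begin{proof}
By base change, we may assume that $R=\Z[z]$, which embeds in $\C[q,q^{-1}]$ by $z\mapsto(q-q^{-1})/d$. The relations show that the elements $tg_w$ span. They are linearly independent because their images over $\C[q,q^{-1}]$ are \cite{Ju2}. By \cite[\S7]{ChPo}, the coefficient of $1$ is a trace over $\C[q,q^{-1}]$, for which the basis dual to $\{tg_w\}$ is $\{g_{w^{-1}}t^{-1}\}$. Both bases are defined over $\Z[z]$, and the second assertion follows.
\end{proof}

\section{Representations of the Yokonuma--Hecke algebra}

Here we describe integral forms of the representations of \cite{ChPo}, and the irreducible representations over $k$. The argument is the usual one with weight spaces, as in \cite{JaPo,CuWa,MaSt}.

\subsection{Formulas for the representations}
Let $\zeta\in\C$ be a primitive $d$-th root of unity. Assume that $R$ is a $\Z[\zeta]$-algebra containing a unit $q$ with $q-q^{-1}=dz$, and let $\xi_j$ be the image of $\zeta^j$ in $R$. Let $H_m$ be the Iwahori--Hecke algebra of $\Sn_m$, with quadratic relations $G_i^2=1+(q-q^{-1})G_i$.

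Let $\alpha=(\alpha_1,\dots,\alpha_d)$ be a composition of $n$, with zero parts allowed. Let $(c_1,\dots,c_n)$ be the sequence $(1^{\alpha_1},\dots,d^{\alpha_d})$, and let $\Sn_\alpha$ be its stabiliser. The subalgebra $\Y_\alpha$ spanned by the $tg_w$ with $w\in\Sn_\alpha$ maps onto $H_\alpha:=H_{\alpha_1}\otimes\cdots\otimes H_{\alpha_d}$ by $t_i\mapsto\xi_{c_i}$ and $g_i\mapsto G_i$. For an $H_\alpha$-module $L$, set
$$\Ind(L):=\Y_{d,n}(z)\otimes_{\Y_\alpha}L=\bigoplus_x\,g_x\otimes L,$$
where $x$ runs over the shortest representatives of the cosets $x\Sn_\alpha$. Writing $j_i:=c_{x^{-1}(i)}$, we have, for $v\in L$,
\begin{equation}\label{formulas}
t_i(g_x\otimes v)=\xi_{j_i}\,g_x\otimes v,\qquad
g_i(g_x\otimes v)=\begin{cases}g_{s_ix}\otimes v&\text{if }j_i\neq j_{i+1},\\ g_x\otimes G_{x^{-1}(i)}v&\text{if }j_i=j_{i+1}.\end{cases}
\end{equation}
Indeed, if $j_i\neq j_{i+1}$, then $E_i$ kills $g_x\otimes v$, since the corresponding sum of roots of unity vanishes in $\Z[\zeta]$. If $j_i=j_{i+1}$, then $g_ig_x=g_xg_{x^{-1}(i)}$.

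For a $d$-partition $\blambda$ of $n$, let $S^{\blambda}:=\Ind(S^{\lambda^{(1)}}\otimes\cdots\otimes S^{\lambda^{(d)}})$, where the factors are the Specht modules of the Iwahori--Hecke algebras.

\subsection{The irreducible representations}
Now take $R=k$. Let $d'$ be the largest divisor of $d$ prime to $p$, with $d'=d$ if $p=0$. Then $\xi_1,\dots,\xi_{d'}$ are the distinct $d$-th roots of unity in $k$. Let $e$ be the least positive integer with $[e]_{q^2}=0$, or $e=\infty$ if there is none. The simple $H_m$-modules $D^\mu$ are labelled by the $e$-regular partitions of $m$, and $H_m$ is semisimple if and only if $m<e$; see \cite{Ma}.

\begin{prop}\label{simples}
Let $I:=\rad(kT)\,\Y_{d,n}(z)$. The functors $\Ind$ give a Morita equivalence between $\bigoplus_\alpha H_\alpha$ and $\Y_{d,n}(z)/I$, where $\alpha$ runs over the compositions with $\alpha_j=0$ for $j>d'$. The modules
$$D^{\bmu}:=\Ind\bigl(D^{\mu^{(1)}}\otimes\cdots\otimes D^{\mu^{(d')}}\bigr),$$
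for $\bmu$ a $d'$-tuple of $e$-regular partitions of total size $n$, form a complete set of pairwise non-isomorphic irreducible representations. The algebra $\Y_{d,n}(z)$ is semisimple if and only if $d\,P_n(q)\neq0$.
\end{prop}

\begin{proof}
Since $\rad(kT)$ is $\Sn_n$-stable, $I$ is a nilpotent two-sided ideal. It is zero exactly when $d\neq 0$ in $k$. A module $M$ killed by $I$ is the direct sum of its $T$-weight spaces, and the units $g_i$ permute these as the $s_i$ permute the weights. Each orbit of weights contains exactly one weight $(\xi_{c_1},\dots,\xi_{c_n})$ attached to a composition $\alpha$ as in the statement. Its weight space $M_\alpha$ is an $H_\alpha$-module, and the natural map $\bigoplus_\alpha\Ind(M_\alpha)\to M$ is bijective on every weight space. Conversely, $\Ind(L)_\alpha=L$. This proves the equivalence, and the other assertions follow.
\end{proof}

In particular, over $\C(q)$ the modules $S^{\blambda}$ are the irreducible representations of \cite{ChPo}.

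\section{Degeneration to a group algebra}

In this section $p>0$. We work in a setting which also covers the algebras of Section 7.

\subsection{Yokonuma deformations}
Let $N$ be a finite group with an abelian normal subgroup $T=T_p\times T_{p'}$, where $T_p$ is the Sylow $p$-subgroup of $T$. Suppose that $W=N/T$ is a Coxeter group with simple reflections $S$, and that these have lifts $n_s\in N$ which satisfy the braid relations and $n_s^2\in T_{p'}$. Then $N=T_p\rtimes N'$, where $N'$ is generated by $T_{p'}$ and the $n_s$. Set $B:=kT$.

\begin{defn}
A \emph{Yokonuma deformation} of $kN$ is a $k$-algebra $Y\supseteq B$ with elements $g_s$ $(s\in S)$ satisfying the braid relations and
$$g_s\,b={}^sb\,g_s\quad(b\in B),\qquad\qquad g_s^2=n_s^2+\beta_sg_s\quad\text{for some }\beta_s\in\rad B,$$
such that the elements $g_w$ $(w\in W)$ form a basis of $Y$ as a left $B$-module.
\end{defn}

If $p\mid d$, then $E_i$ is the sum of the elements of a subgroup of order divisible by $p$, so $E_i^2=0$. Hence $\Y_{d,n}(z)$ is a Yokonuma deformation of $kG(d,1,n)$.

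For any Yokonuma deformation, $I:=\rad(B)Y=\rad(kT_p)Y$ is a nilpotent two-sided ideal, and $g_s\mapsto n_s$ identifies $Y/I$ with $kN'$. So $Y$ and $kN$ both have the simple $kN'$-modules as their simple modules. Part (b) below is the analogue for $Y$ of the results of \cite{Pu,KMS}.

\begin{prop}\label{coprime}
Let $Y$ be a Yokonuma deformation of $kN$.
\begin{enumerate}[{\rm (a)}]
\item The algebras $Y$ and $kN$ have the same Cartan matrix.
\item If $p\nmid|W|$, then $Y\cong kN$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $f,f'$ are idempotents of $Y$, then $\dim fYf'=\sum_j\dim f(I^j/I^{j+1})f'$. The $kN'$-bimodule $I^j/I^{j+1}\cong(\rad^jB/\rad^{j+1}B)\otimes_{kT_{p'}}kN'$ does not depend on the $\beta_s$. The claim follows, since $kN$ is the deformation with all $\beta_s=0$.

(b) Let $\Gamma$ be the group of units of $Y$ whose image in $kN'$ lies in $N'$, and which act on $T_p$ by conjugation as their image does. It contains $T_{p'}$ and the $g_s$, so it maps onto $N'$. The kernel is $1+\mathfrak r$, where $\mathfrak r$ is the centraliser of $T_p$ in $I$. The normal subgroups $1+\mathfrak r^j$ form a finite filtration of the kernel, whose quotients are $k$-vector spaces. As $p\nmid|N'|$, the second cohomology of $N'$ with values in these quotients vanishes, so $\Gamma\to N'$ splits.

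A splitting, together with the inclusion of $T_p$, defines an algebra homomorphism $kN\to Y$. Its image $Y'$ contains $T_p$ and satisfies $Y=Y'+\rad(kT_p)Y$. By nilpotency $Y'=Y$, and the dimensions agree.
\end{proof}

\subsection{The Rees algebra}
We shall use the following condition.

\smallskip
\noindent{\bf (G)} \emph{The algebra $B$ has a $W$-stable grading $B=\bigoplus_{j\geq0}B_j$ with $B_0=kT_{p'}$ and $B_{>0}=\rad B$.}
\smallskip

\noindent It holds for $G(d,1,n)$. Indeed, $kT_p=k[x_1,\dots,x_n]/(x_1^{d/d'},\dots,x_n^{d/d'})$ with $x_i:=t_i^{d'}-1$, and we give the $x_i$ degree $1$.

Assume (G), and let $\lambda$ be an indeterminate. Inside $Y[\lambda,\lambda^{-1}]$, set
$$\cB:=\bigoplus_j k[\lambda]\,\lambda^{-j}B_j,\qquad\qquad\cY:=\bigoplus_{w\in W}\cB\,g_w .$$
We have $B\subseteq\cB$, $\rad B\subseteq\lambda\cB$ and $g_s\cB=\cB g_s$. So $\cY$ is a $k[\lambda]$-algebra, free of rank $|N|$. Its fibre at any $\lambda\neq0$ is $Y$. Its fibre at $\lambda=0$ is identified with $kN$ by sending $\lambda^{-j}b$ to $b$ (for $b\in B_j$) and $g_s$ to $n_s$.

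\begin{prop}\label{degen}
Let $Y$ be a Yokonuma deformation of $kN$, and assume {\rm (G)}.
\begin{enumerate}[{\rm (a)}]
\item We have $\dim Z(Y)\leq\dim Z(kN)$.
\item If $Y\not\cong kN$, then the algebraic groups of outer automorphisms satisfy $\dim\Out(Y)<\dim\Out(kN)$.
\item If $Y\cong kN$, then there exist a $k$-algebra embedding of $k[\lambda]$ in $V:=k[[\varpi]]$, sending $\lambda$ into $\varpi V$, and a $V$-algebra isomorphism
$$\psi:VN\longrightarrow\cY_V:=V\otimes_{k[\lambda]}\cY$$
which reduces modulo $\varpi$ to the identity of $kN$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $r=|N|$. In a $k[\lambda]$-basis of $\cY$, the structure constants define a morphism $\phi$ from $\mathbb A^1$ to the space of bilinear maps $k^r\times k^r\to k^r$. The group ${\rm GL}_r$ acts on this space. Its orbits are the isomorphism classes, and its stabilisers are the automorphism groups.

(a) The centre is the kernel of a matrix depending polynomially on $\lambda$, so its dimension is upper semicontinuous.

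(b) The point $\phi(0)$ lies in the boundary of the orbit of $Y$, so its own orbit has smaller dimension. Hence $\dim\Aut(Y)<\dim\Aut(kN)$. The group of inner automorphisms of an $r$-dimensional algebra $A$ has dimension $r-\dim Z(A)$, so the claim follows from (a).

(c) Now $\phi$ factors through the orbit $O$ of $\phi(0)$. The orbit map ${\rm GL}_r\to O$ is flat, by generic flatness and homogeneity. Hence
$$X:=\{(c,u)\in\mathbb A^1\times{\rm GL}_r\mid u\cdot\phi(0)=\phi(c)\}$$
is flat over $\mathbb A^1$, and each of its irreducible components dominates $\mathbb A^1$. So $X$ contains an irreducible curve through $(0,1)$ which dominates $\mathbb A^1$. Let $V$ be the completed local ring of its normalisation at a point above $(0,1)$. The resulting element of ${\rm GL}_r(V)$ is the required $\psi$.
\end{proof}

In the situation of (c), we write $K$ for the field of fractions of $V$ and $\cB_V:=V\otimes_{k[\lambda]}\cB$. Since $\lambda\neq0$ in $K$, extending scalars to $K$ turns $\cY_V$ and $\cB_V$ into $KY:=K\otimes_kY$ and $KB:=K\otimes_k B$.

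The identity component of the group $\Out$ of a finite-dimensional algebra is invariant under derived equivalences \cite{HuSa,Rou}. For self-injective algebras, it is also invariant under stable equivalences of Morita type \cite{Rou}. Thus (b) has the following consequence.

\begin{cor}\label{derived}
Let $Y$ be a self-injective Yokonuma deformation of $kN$, and assume {\rm (G)}. If $Y\not\cong kN$, then $Y$ and $kN$ are neither derived equivalent nor stably equivalent of Morita type.
\end{cor}

\subsection{Numerical invariants of $\Y_{d,n}(z)$}
When $p\mid d$ we have $dz=0$, so we may take $q=1$ in Section 3. For the parameters coming from ${\rm GL}_n(\F_Q)$, the next statement is close to work of Dipper \cite{Di}.

\begin{thm}\label{numerical}
Suppose that $p\mid d$, and let $z\in k$. The modules $S^{\blambda}$ and $D^{\bmu}$ factor through $\Y_{d,n}(z)/I=kG(d',1,n)$, and as such they do not depend on $z$. The decomposition numbers $[S^{\blambda}:D^{\bmu}]$, the Cartan matrix, the distribution of the simple modules into blocks and the dimension of the centre are the same for $\Y_{d,n}(z)$ as for $kG(d,1,n)$.
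\end{thm}

\begin{proof}
The first assertion follows from (\ref{formulas}), since $\xi_j^{d'}=1$ in $k$. It gives the claim on decomposition numbers. The Cartan matrix, which determines the blocks, is given by Proposition \ref{coprime}(a). The centre of $kG(d,1,n)$ has dimension equal to the number of $d$-partitions of $n$, and so does the centre of the generic algebra over $\C(q)$. Semicontinuity over $\Z[z]$ therefore gives the inequality opposite to Proposition \ref{degen}(a).
\end{proof}

\section{Obstructions to an isomorphism}

We now show that the isomorphism $\psi$ of Proposition \ref{degen}(c) cannot exist in the cases that concern us.

\subsection{Characteristic two}
The exponent $r$ in the next statement is $0$ for $\Y_{d,n}(z)$. Other values will be needed in Section 7.

\begin{prop}\label{two}
Let $p=2$, let $d$ be even and let $n\geq2$. Let $Y$ be a Yokonuma deformation of $kG(d,1,n)$ with $n_{s_i}=s_i$ and $\beta_{s_1}=zt_1^rE_1$, where $z\neq0$ and $r$ is even. Then $Y\not\cong kG(d,1,n)$.
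\end{prop}

\begin{proof}
Suppose the contrary, and let $\psi$ be as in Proposition \ref{degen}(c). Let $\epsilon^2=0$. Make $M:=B[\epsilon]$ into a $G(d,1,n)$-module, with $T$ acting by multiplication and $s_i$ by $b\mapsto(1+\epsilon)\,{}^{s_i}b$. This is possible because $(1+\epsilon)^2=1$.

Through $\psi$, the module $V\otimes M$ becomes a $\cY_V[\epsilon]$-module. The map $b\mapsto b\cdot v$ from $\cB_V[\epsilon]$ to $V\otimes M$, where $v:=1\otimes1$, is bijective modulo $\varpi$ and hence bijective. Thus $g_1v=\gamma v$ with $\gamma=\gamma'+\epsilon\gamma''$, where $\gamma',\gamma''\in\cB_V$ are congruent to $1$ modulo $\varpi$. In particular, $\gamma'$ and $\gamma''$ are units. With $s=s_1$, the quadratic relation gives
\begin{equation}\label{norm}
\gamma\;{}^s\gamma=1+zt_1^rE_1\gamma .
\end{equation}
View this in $KB[\epsilon]$ and set $t_3=\cdots=t_n=1$, so that only $t_1$ and $t_2$ remain. Let $\langle t\rangle$ be cyclic of order $d$. Let $a=a'+\epsilon a''$ be the image of $\gamma$ under $t_1,t_2\mapsto t$. Then $a''$ is a unit of $K\langle t\rangle$. We shall show that $a''=0$, a contradiction.

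First apply the homomorphism $t_1\mapsto t$, $t_2\mapsto t(1+\delta)$, where $\delta^2=0$. It is well defined because $d$ is even. It sends $E_1$ to $\binom d2\delta$. It sends $\gamma$ and ${}^s\gamma$ to $a+\delta a_1$ and $a+\delta a_2$, where $a_1+a_2=\partial a$ for the derivation $\partial:t^m\mapsto mt^m$. The coefficient of $\delta$ in (\ref{norm}) thus reads $a\,\partial a=z\binom d2t^ra$. As $a$ is a unit, $\partial a=z\binom d2t^r$, and so $\partial a''=0$. Hence $a''$ involves no odd power of $t$.

Next, the coefficient of $\epsilon$ in (\ref{norm}) reads
$$b+{}^sb=zt_1^rE_1\gamma'',\qquad\text{where }b:=\gamma'\;{}^s\gamma''.$$
For any $m$, the coefficient of $t_1^mt_2^m$ on the left is zero. On the right, it is $z$ times the coefficient of $t^{2m-r}$ in $a''$. Since $r$ is even, $a''$ involves no even power of $t$ either.
\end{proof}

\subsection{A deformed trace map}
In this subsection, $p$ is an odd prime dividing $d$, and $T=\langle t_1,\dots,t_p\rangle\cong(\Z/d\Z)^p$. For $w\in\Sn_p$, set
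\begin{equation}\label{Uw}
U_w:=\prod_{i<j,\ w^{-1}(i)>w^{-1}(j)}(1+zE_{i,j}).
\end{equation}
We compare the following two linear operators on the group algebra of $T$:
$$\Tr(b):=\sum_{w\in\Sn_p}{}^wb,\qquad\qquad\Xi(b):=\sum_{w\in\Sn_p}U_w\,{}^wb .$$

\begin{lem}\label{rank}
If $z\in k^\times$, then on $kT$ we have $\rank\Xi=\rank\Tr+d/p$.
\end{lem}

\begin{proof}
We first work over $\mathbb Q[z]$, with $z$ an indeterminate. Set $u:=1+dz$ and
$$\Theta_j:=\sum_{A\subseteq\{1,\dots,j-1\}}\frac{z^{|A|}}{|A|+1}\prod_{i\in A}E_{i,j}\qquad(1\leq j\leq p).$$
We claim that
\begin{equation}\label{factor}
\Xi(b)=\Theta_1\cdots\Theta_p\,\Tr(b).
\end{equation}
It is enough to check this after applying a complex character $\chi$ of $T$. Write $i\sim j$ if $\chi(t_i)=\chi(t_j)$. Then $\chi(E_{i,j})$ equals $d$ if $i\sim j$, and $0$ otherwise. Let $m_1,\dots,m_l$ be the sizes of the equivalence classes, and let $\Sn_\chi$ be the group of permutations preserving each class.

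The value $\chi({}^wb)$ depends only on the coset $\Sn_\chi w$. As $w$ runs over such a coset, the restrictions of $w^{-1}$ to the classes run independently over all bijections onto fixed sets. So the sum of $\chi(U_w)$ over the coset is $\prod_i[m_i]_u!$, and
$$\chi(\Xi(b))=\prod_{i=1}^l\frac{[m_i]_u!}{m_i!}\cdot\chi(\Tr(b)).$$
On the other hand, if $j$ is the $m$-th smallest element of its class, then
$$\chi(\Theta_j)=\sum_{a\geq0}\binom{m-1}{a}\frac{(dz)^a}{a+1}=\frac{(1+dz)^m-1}{m\,dz}=\frac{[m]_u}{m}.$$
This proves (\ref{factor}).

Let $\Omega:=E_{1,p}E_{2,p}\cdots E_{p-1,p}$. It is the sum of all $t_1^{a_1}\cdots t_p^{a_p}$ with $\sum a_i\equiv0\pmod d$, so $\Omega\,{}^wb=\Omega b$ for all $w$. The only denominator divisible by $p$ in (\ref{factor}) occurs in the term $z^{p-1}\Omega/p$ of $\Theta_p$. Let $\Theta'_p$ be $\Theta_p$ without this term. We obtain the identity
$$\Xi(b)=\Theta_1\cdots\Theta_{p-1}\bigl(\Theta_p'\Tr(b)+(p-1)!\,z^{p-1}\Omega b\bigr)$$
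over $\Z_{(p)}[z]$, which we may specialise to $k$. In $kT$, the $E_{i,j}$ are nilpotent and annihilate $\Omega$. So $\Theta_1,\dots,\Theta_{p-1},\Theta_p'$ are units, and $\Theta_p'\Omega=\Omega$. By Wilson's theorem, $\Xi$ therefore has the same rank as the operator $b\mapsto\Tr(b)-z^{p-1}\Omega b$.

For $m\in\Z/d\Z$, let $T(m)$ be the set of elements $t_1^{a_1}\cdots t_p^{a_p}$ with $\sum a_i=m$. Both $\Tr$ and the last operator preserve the span of $T(m)$, are constant on $\Sn_p$-orbits, and take values in the span of the orbit sums. So on this span they are described by square matrices indexed by the orbits $o\subseteq T(m)$. These matrices are respectively
$$\Delta:=\mathrm{diag}(\nu_o)\qquad\text{and}\qquad\Delta-z^{p-1}\mathbf J,$$
where $\nu_o$ is the order of the stabiliser of a point of $o$, and all entries of $\mathbf J$ equal $1$. The stabilisers are products of symmetric groups, so $p\mid\nu_o$ if and only if $o$ is a fixed point. The set $T(m)$ contains a fixed point if and only if $p\mid m$.

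Suppose that $p\nmid m$. Then $\Delta$ is invertible, and
$$\det(\Delta-z^{p-1}\mathbf J)=\det\Delta\cdot\Bigl(1-z^{p-1}\sum_o\nu_o^{-1}\Bigr).$$
The rational number $\sum_o\nu_o^{-1}=d^{p-1}/p!$ lies in $p\Z_{(p)}$, because $p\geq3$. So the two ranks are equal.

Suppose that $p\mid m$. In the second matrix, the column of a fixed point is a non-zero multiple of the vector with all entries $1$. The column space is therefore spanned by this vector and the coordinate vectors of the non-fixed orbits. Its dimension is $\rank\Delta+1$. There are $d/p$ such values of $m$, and the lemma follows.
\end{proof}

\subsection{Odd characteristic}
We shall realise $\Xi$ by means of symmetrisers. The generators $h_s$ in the proof below satisfy the quadratic relation of Juyumaya's presentation \cite{Ju2}, and the modules that we build from them are spherical modules of the kind considered in \cite{LNX,MaSt}.

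\begin{prop}\label{odd}
Let $p$ be odd, and let $Y$ be a Yokonuma deformation of $kN$, where $N=T\rtimes W$ and $n_s=s$. Assume {\rm (G)} and the following conditions.
\begin{enumerate}[{\rm (H1)}]
\item We have $\beta_s=zE_s$ with $z\in k^\times$. Here, for each reflection $r\in W$, the element $E_r$ is the sum of the elements of a subgroup of $T$ of order divisible by $p$, and ${}^wE_r=E_{wrw^{-1}}$.
\item The stabiliser $W_t$ of each $t\in T$ is generated by reflections.
\item There are a standard parabolic subgroup $W_J$ of type $A_{p-1}$, identified with $\Sn_p$, and a decomposition $T=\langle t_1,\dots,t_p\rangle\times T''$ with first factor $(\Z/d\Z)^p$, where $p\mid d$. The group $\Sn_p$ permutes the $t_i$ and fixes $T''$ pointwise, and $E_{(i,j)}=E_{i,j}$.
\end{enumerate}
Then $Y\not\cong kN$.
\end{prop}

\begin{proof}
Suppose the contrary, and let $\psi$ be as in Proposition \ref{degen}(c).

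\smallskip
\emph{Step 1: symmetrisers.} Set $h_s:=(1+\frac z2E_s)g_s$. Since $E_s^2=0$, we have
$$h_s^2=1+zE_s(1+h_s),\qquad\text{so that}\qquad h_s(1+h_s)=(1+zE_s)(1+h_s).$$
For $w\in W$, let $\mathcal N(w)$ be the set of reflections $r$ with $\ell(rw)<\ell(w)$. The product of the $h_s$ along any reduced expression of $w$ equals
$$h_w:=\prod_{r\in\mathcal N(w)}\Bigl(1+\frac z2E_r\Bigr)\,g_w .$$
Thus the $h_s$ satisfy the braid relations. The $h_w$ form a $\cB_V$-basis of $\cY_V$, and $h_w$ reduces to $w$ modulo $\varpi$.

For $F\in\{J,S\}$, set $X_F:=\sum_{w\in W_F}h_w$ and $\sigma_F:=\sum_{w\in W_F}w$. If $s\in F$, then $1+h_s$ is a left factor of $X_F$, so $h_sX_F=(1+zE_s)X_F$. By induction on the length,
\begin{equation}\label{hX}
h_wX_F=\prod_{r\in\mathcal N(w)}(1+zE_r)\,X_F\qquad\text{for }w\in W_F .
\end{equation}
Consequently $\cY_VX_F$ is free over $\cB_V$ on the elements $h_xX_F$, where $x$ runs over the shortest representatives of the cosets $xW_F$. Its reduction modulo $\varpi$ is the permutation module $M_F:=kN\sigma_F\cong k[N/W_F]$. The $\cY_V$-module $\cY_V\psi(\sigma_F)$ is also $V$-free with reduction $M_F$.

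\smallskip
\emph{Step 2: rigidity.} The stabiliser in $W_F$ of a coset $twW_F$ is $W_F\cap wW_Fw^{-1}\cap W_t$. By Shapiro's lemma, $\Ext^1_{kN}(M_F,M_F)=H^1(W_F,M_F)$ is a direct sum of the groups of homomorphisms from such stabilisers to $(k,+)$. For $F=S$, the stabilisers are generated by reflections, by (H2). For $F=J$, they are intersections of parabolic subgroups of $\Sn_p$, by (H3), and so they are products of symmetric groups. As $p$ is odd, $\Ext^1_{kN}(M_F,M_F)=0$ in both cases.

It follows in the usual way that any two $V$-free $\cY_V$-modules $L,L'$ with reduction $M_F$ are isomorphic. Indeed, $\Ext^1_{\cY_V}(L,M_F)=\Ext^1_{kN}(M_F,M_F)=0$. So multiplication by $\varpi$ is surjective on the finitely generated $V$-module $\Ext^1_{\cY_V}(L,L')$, which is therefore zero. The identity of $M_F$ then lifts to a homomorphism $L\to L'$, and this is an isomorphism by Nakayama's lemma. Extending scalars, we obtain
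\begin{equation}\label{isom}
KY\,X_F\cong KY\,\psi(\sigma_F)\qquad\text{for }F=J,S .
\end{equation}

\smallskip
\emph{Step 3: comparison.} Let $A$ be a finite-dimensional self-injective algebra, $X\in A$, and $L$ an $A$-module. A homomorphism $AX\to L$ factors through a projective module if and only if it extends to $A$. Evaluation at $X$ identifies the space of such homomorphisms with $XL$. So $\dim XL$ depends only on the isomorphism classes of $AX$ and $L$. We apply this to $A=KY\cong KN$. By (\ref{isom}),
$$\dim_K\bigl(X_J\,KY\,X_S\bigr)=\dim_K\bigl(\sigma_J\,KN\,\sigma_S\bigr).$$
Now $b\mapsto bX_S$ identifies $KB$ with $KYX_S$. For $w\in W_J$, the product in (\ref{hX}) is the element $U_w$ of (\ref{Uw}). Hence $X_J$ acts on $KB=K\langle t_1,\dots,t_p\rangle\otimes KT''$ as $\Xi\otimes1$. In the same way, $\sigma_J$ acts on $KN\sigma_S\cong KB$ as $\Tr\otimes1$. So $\Xi$ and $\Tr$ have the same rank, contrary to Lemma \ref{rank}.
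\end{proof}

\section{An isomorphism criterion for the Yokonuma--Hecke algebra}

We can now prove the main result. In this section $p\geq0$ is again arbitrary.

\begin{thm}\label{main}
Let $z\in k$, and let $q\in k^\times$ satisfy $q-q^{-1}=dz$. The following are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $\Y_{d,n}(z)$ is isomorphic to $kG(d,1,n)$;
\item $\Y_{d,n}(z)$ is derived equivalent to $kG(d,1,n)$;
\item $z=0$, or $n!\,P_n(q)\neq0$ in $k$.
\end{enumerate}
If $p\mid d$, then {\rm (c)} says that $z=0$ or $n<p$, and these conditions are also equivalent to the existence of a stable equivalence of Morita type between the two algebras.
\end{thm}

\begin{proof}
Clearly (a) implies (b), and all conditions hold if $z=0$. So assume that $z\neq0$.

Suppose first that $p\mid d$. Then $q^2=1$ and $P_n(q)=n!$. If $n<p$, then (a) holds by Proposition \ref{coprime}(b). If $n\geq p$, then (a) fails. For $p=2$ this is Proposition \ref{two}. For $p$ odd it is Proposition \ref{odd}, with $J=\{s_1,\dots,s_{p-1}\}$ and $T''=\langle t_{p+1},\dots,t_n\rangle$. Lemma \ref{basis} and Corollary \ref{derived} then exclude derived equivalences and stable equivalences of Morita type.

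Suppose now that $d\neq0$ in $k$. Then $q^2\neq1$, and $e$ is the multiplicative order of $q^2$. Let $e_0$ be the value of $e$ for the group algebra, that is, $e_0=p$ if $p>0$ and $e_0=\infty$ otherwise. Condition (c) means that $n<\min(e,e_0)$. If it holds, Proposition \ref{simples} shows that both algebras are split semisimple, with irreducible representations of the same dimensions. This gives (a).

If (c) fails, then $e\neq e_0$, since $k^\times$ has no element of order $p$. Write $\{e,e_0\}=\{e_1,e_2\}$ with $2\leq e_1<e_2$ and $e_1\leq n$. The number of simple modules and the number of blocks are derived invariants, and we show that one of them differs. Every $e_1$-regular $d$-partition is $e_2$-regular. The following $d$-partitions of $n$, whose omitted components are empty, are $e_2$-regular but not $e_1$-regular:
$$\begin{array}{ll}
\bigl((1^n)\bigr)&\text{if }n<e_2,\\[0.2em]
\bigl((n-e_1,1^{e_1})\bigr)&\text{if }n\geq e_1+2,\\[0.2em]
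\bigl((1^{e_1}),(1)\bigr)&\text{if }n=e_1+1\text{ and }d\geq2 .
\end{array}$$
By Proposition \ref{simples}, the numbers of simple modules therefore differ, unless $d=1$ and $n=e_2=e_1+1$. In this last case we count blocks. Two Specht modules of $H_n$ lie in the same block if and only if their partitions have the same $e$-core \cite{Ma}. For $e_i\in\{n-1,n\}$, exactly $e_i$ partitions of $n$ are not $e_i$-cores, and they all have the same core. So the numbers of blocks differ by one.
\end{proof}

\begin{rem}
For $p\mid d$ and $n\geq p$, the theorem separates $z=0$ from $z\neq0$. We do not decide whether the algebras $\Y_{d,n}(z)$ with $z\neq0$ are isomorphic to one another.
\end{rem}

\section{Yokonuma's algebra of a finite reductive group}

In this last section we apply the same method to the algebras introduced in \cite{Yo}.

\subsection{Presentation}
Let $\mathbf G$ be a split connected reductive group over $\F_Q$, with Weyl group $W$. Let $U$, $T$ and $N$ be the groups of $\F_Q$-points of the unipotent radical of a Borel subgroup, of a split maximal torus in that Borel subgroup, and of the normaliser of this torus. We assume that $p$ divides $Q-1$.

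Let $\cH$ be the convolution algebra of $U$-bi-invariant functions from $\mathbf G(\F_Q)$ to $k$. It is symmetric, being of the form $f\,k\mathbf G(\F_Q)f$ for an idempotent $f$. By \cite{Yo}, it has a basis $\{\tau_x\}_{x\in N}$, with $\tau_x\tau_y=\tau_{xy}$ whenever the lengths add. We identify $t\in T$ with $\tau_t$. If $n_s$ is the Tits lift of the reflection in a simple root $\alpha$, then $n_s^2=\alpha^\vee(-1)$ and
\begin{equation}\label{yok}
\tau_{n_s}^2=Q\,n_s^2+\sum_{x\in\F_Q^\times}\alpha^\vee(x)\,\tau_{n_s}.
\end{equation}
Since $Q=1$ in $k$, for $p$ odd this makes $\cH$ a Yokonuma deformation of $kN$.

For $\mathbf G={\rm GL}_n$ and $p=2$, we have $N=G(d,1,n)$ with $d=Q-1$, and we use permutation matrices as lifts. They differ from the Tits lifts by a diagonal sign, and (\ref{yok}) becomes
\begin{equation}\label{yok2}
g_i^2=1+t_i^{d/2}E_i\,g_i .
\end{equation}
So $\cH$ is a Yokonuma deformation in this case too.

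\subsection{Very good primes}
Recall that an odd prime $p$ is \emph{very good} for $\mathbf G$ if it does not divide $m+1$ for any component of type $A_m$, it is not $3$ if there is a component of exceptional type, and it is not $5$ if there is a component of type $E_8$. The proof of (G) below adapts the trace form argument of \cite{BaRi}.

\begin{lem}\label{good}
Let $p$ be odd and very good. Then {\rm (G)} holds for $kT_p$, and hence for $kT$. The stabiliser in $W$ of any element of $T_p$ is generated by reflections. If $p$ divides $|W|$, then $T_p$ satisfies {\rm (H3)}, with $E_r:=\sum_{x\in\mu}\alpha^\vee(x)$ for the reflection $r$ in a root $\alpha$, where $\mu$ is the Sylow $p$-subgroup of $\F_Q^\times$.
\end{lem}

\begin{proof}
Let $L$ be the cocharacter lattice tensored with $\Z_p$, so that $T_p=L\otimes\mu$. Fix a generator of $\mu$, and let $[y]\in T_p$ be its image under $y\in L$. The prime $p$ does not divide the index of connection. So $L$ is the direct sum of $L^W$ and of the $\Z_p$-spans $L_c$ of the coroots of the irreducible components. Moreover, $L$ contains the fundamental coweights and its dual $L^*$ contains the fundamental weights.

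\smallskip
\emph{The grading.} Let $\mathfrak m:=\rad kT_p$. The map $y\mapsto[y]-1$ identifies $L\otimes k$ with $\mathfrak m/\mathfrak m^2$. It is enough to find a $W$-stable complement $\mathfrak v$ to $\mathfrak m^2$ in $\mathfrak m$. Indeed, the surjection ${\rm Sym}(\mathfrak v)\to kT_p$ kills the $|\mu|$-th powers of the elements of $\mathfrak v$, and by dimensions they generate its kernel, which is therefore homogeneous.

For $L^W$, take the elements $[y]-1$ with $y$ in a basis. For $L_c$, choose a finite $W$-stable set $\Sigma\subset L_c$ such that $\sum_{y\in\Sigma}y\otimes y$ is non-degenerate modulo $p$, as follows.
\begin{itemize}
\item In type $A$, take the orbit of the first fundamental coweight. In types $B$, $C$, $D$, take the standard basis vectors and their negatives. The tensor is then once or twice the inverse of the standard form, which is unimodular on $L_c$.
\item In types $G_2,F_4,E_6,E_7,E_8$, take all the coroots. Normalise the invariant form so that short coroots have squared length $2$. Its discriminant is $3,4,3,2,1$ respectively, and the tensor is $24,36,24,36,60$ times its inverse.
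\end{itemize}
The $W$-equivariant map $\varphi\mapsto\sum_{y\in\Sigma}\varphi(y)([y]-1)$ from $(L_c\otimes k)^*$ to $\mathfrak m$ then has an image which maps isomorphically onto $L_c\otimes k$. Summing these subspaces gives $\mathfrak v$.

\smallskip
\emph{The stabilisers.} Let $\Lambda$ be the coroot lattice. Then $T_p=(L^W\otimes\mu)\times(\Lambda\otimes\mu)$, and the second factor embeds $W$-equivariantly in $(\Lambda\otimes\mathbb R)/\Lambda$. The stabiliser in $W$ of a point of this torus is the image of a point stabiliser in the affine Weyl group $\Lambda\rtimes W$. The latter is generated by reflections \cite[Ch.~V, \S3.3]{Bo}.

\smallskip
\emph{Condition {\rm (H3)}.} Suppose that $p$ divides $|W|$. Then the Dynkin diagram has a subdiagram $J$ of type $A_{p-1}$. This is clear in the classical types, and the only other cases are $p=5$ in $E_6$ or $E_7$, and $p=7$ in $E_7$ or $E_8$. Let $\alpha_1,\dots,\alpha_{p-1}$ be the simple roots of $J$. Let $y_1\in L$ and $\varphi_1\in L^*$ be the fundamental coweight and weight attached to $\alpha_1$, and set
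$$y_{i+1}:=y_i-\alpha_i^\vee,\qquad\varphi_{i+1}:=\varphi_i-\alpha_i\qquad(1\leq i<p).$$
The group $W_J=\Sn_p$ permutes both families naturally, and $\varphi_1(y_2)=\varphi_1(y_1)-1$. Hence $\varphi_i(y_j)=\delta_{ij}+c$ for some $c\in\Z_p$. This matrix has determinant $1+pc$, which is a unit. So $L=\bigoplus_i\Z_py_i\oplus L''$, where $L'':=\bigcap_i\ker\varphi_i$. The roots $\alpha_i$ vanish on $L''$, so $W_J$ fixes it pointwise. Now (H3) holds with $d=|\mu|$, $t_i=[y_i]$ and $T''=L''\otimes\mu$.
\end{proof}

\subsection{The isomorphism criterion}

\begin{thm}\label{reductive}
Let $p$ divide $Q-1$.
\begin{enumerate}[{\rm (a)}]
\item If $p$ is odd and very good for $\mathbf G$, then $\cH\cong kN$ if and only if $p\nmid|W|$.
\item If $\mathbf G={\rm GL}_n$, then $\cH\cong kN$ if and only if either $n<p$, or $p=2$ and $Q\equiv3\pmod4$.
\end{enumerate}
In both cases, if $\cH$ and $kN$ are not isomorphic, then they are neither derived equivalent nor stably equivalent of Morita type.
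\end{thm}

\begin{proof}
Condition (G) holds in both cases, so the last assertion follows from Corollary \ref{derived}. If $p\nmid|W|$, then $\cH\cong kN$ by Proposition \ref{coprime}(b). So assume that $p$ divides $|W|$.

Let $p$ be odd, and let $\varepsilon:=|T_{p'}|^{-1}\sum_{t\in T_{p'}}t$. This idempotent is central in $\cH$ and in $kN$. By (\ref{yok}), $\varepsilon\cH$ is a Yokonuma deformation of $\varepsilon kN=k[T_p\rtimes W]$ which satisfies (H1), with $z=(Q-1)/|\mu|$. The other hypotheses of Proposition \ref{odd} hold by Lemma \ref{good} in case (a), and in case (b) we have $\varepsilon\cH=\Y_{|\mu|,n}(z)$. Therefore
\begin{equation}\label{principal}
\varepsilon\cH\not\cong k[T_p\rtimes W].
\end{equation}
Suppose that $\cH\cong kN$, and let $\psi$ be given by Proposition \ref{degen}(c). The central idempotents $\psi(\varepsilon)$ and $\varepsilon$ are congruent modulo $\varpi$, and hence equal. So the two algebras in (\ref{principal}) become isomorphic over $K$. By the Nullstellensatz they are then isomorphic over $k$, a contradiction.

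It remains to treat ${\rm GL}_n$ for $p=2$ and $n\geq2$. If $Q\equiv1\pmod4$, then $d/2$ is even, and $\cH\not\cong kN$ by (\ref{yok2}) and Proposition \ref{two}.

Let $Q\equiv3\pmod4$, and set $x_i:=1+t_i^{d/2}$, so that $x_i^2=0$. Let $\varepsilon_\chi$ be the primitive idempotents of $kT_{2'}$. The units $g_i$ permute them by conjugation as $\Sn_n$ does. So $\cH$ is a direct sum, over the $\Sn_n$-orbits of characters $\chi$, of matrix algebras over $\varepsilon_\chi\cH\varepsilon_\chi$, the size being that of the orbit. The same holds for $kN$. Choose $\chi$ in its orbit so that its stabiliser is a Young subgroup $\Sn_\alpha$. Then $\varepsilon_\chi kN\varepsilon_\chi=\bigotimes_jkG(2,1,\alpha_j)$. By (\ref{yok2}), $\varepsilon_\chi\cH\varepsilon_\chi=\bigotimes_jZ_{\alpha_j}$, where $Z_m$ is the Yokonuma deformation of $kG(2,1,m)$ with
$$g_i^2=1+(x_i+x_{i+1})g_i .$$
So it suffices to show that $Z_m\cong kG(2,1,m)$.

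Set $\rho_i:=g_i+x_i$. Then $\rho_i^2=1$, and $\rho_i$ commutes with $\rho_j$ for $|i-j|>1$. On expanding, both $\rho_1\rho_2\rho_1$ and $\rho_2\rho_1\rho_2$ equal
$$g_1g_2g_1+x_2g_1g_2+x_1g_2g_1+x_1x_2g_1+x_1,$$
and likewise with shifted indices. The element $x_1$ commutes with $\rho_i$ for $i\geq2$, and with $\rho_1x_1\rho_1=x_2+x_1x_2g_1$. Hence $1+x_1,\rho_1,\dots,\rho_{m-1}$ satisfy the Coxeter relations of $G(2,1,m)$. They generate $Z_m$, because $g_i=\rho_i+x_i$ and $x_{i+1}=g_ix_ig_i^{-1}$. Comparing dimensions gives the isomorphism.
\end{proof}

\begin{rem}
An isomorphism over a $p$-adic ring would give one over $k$. So (\ref{principal}) shows that, for Weyl groups and odd very good primes, the isomorphism of \cite{KMS} between the principal part of Yokonuma's algebra and the group algebra of $T_p\rtimes W$ never extends to the case where $p$ divides $|W|$.
\end{rem}

\begin{rem}
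Some restriction on $p$ is needed in Theorem \ref{reductive}(a). Besides the exception in (b), take $\mathbf G={\rm PGL}_2$ and $p=2$. The coroot then has a kernel of order $2$, so the sum in (\ref{yok}) vanishes and $\cH=kN$. For general $\mathbf G$, we leave open the cases where $p=2$ or $p$ is not very good.
\end{rem}

\end{document}
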